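\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand\ba{\boldsymbol a}
\newcommand\bd{\boldsymbol d}
\newcommand\be{\boldsymbol e}
\newcommand\bu{\boldsymbol u}
\newcommand\bv{\boldsymbol v}
\newcommand\bw{\boldsymbol w}
\newcommand\by{\boldsymbol y}
\newcommand\bz{\boldsymbol z}
\newcommand\nn{\boldsymbol n}
\newcommand\beps{\boldsymbol\epsilon}
\newcommand\bsig{\boldsymbol\sigma}
\newcommand\Tt{T_{\boldsymbol t}}
\newcommand\bH{\mathbf H}
\newcommand\bV{\mathbf V}
\newcommand\cA{\mathcal A}
\newcommand\sa{\mathsf a}
\newcommand\sC{\mathsf c}
\newcommand\sM{\mathsf M}
\newcommand\sW{\mathsf W}
\newcommand\vdiv{\operatorname{div}}
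\newcommand\jump[1]{[\![#1]\!]}
\newcommand\pair[2]{\langle #1,#2\rangle_\Sigma}

\title{Parameter-robust norms for the Biot--Stokes coupling across Lipschitz interfaces with arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The five-field Biot--Stokes system is known to be well-posed, uniformly in the material parameters, for a sufficiently regular interface and one arrangement of boundary conditions. The known norm contains a fractional interface term. We prove uniform well-posedness for every Lipschitz interface, every arrangement of essential and natural boundary conditions, and all parameter values. The interface terms of the new norm are local, except for corrections of bounded rank. We also show that the fractional norm is robust if and only if the unit normal is a multiplier of the trace space. This excludes every interface with a corner and some interfaces of class $C^{1,1/2}$. Finally, we prove the analogous stability result for Taylor--Hood elements, which gives block-diagonal preconditioners that are robust in the mesh size and in all parameters.
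\end{abstract}

\noindent\emph{Keywords:} Biot--Stokes coupling, total pressure, Lipschitz interface, Sobolev multipliers, operator preconditioning.

\section{Introduction}
\subsection{Scope}
Monolithic solvers for a viscous fluid in contact with a poroelastic solid must cope with material constants of very different sizes. Operator preconditioning \cite{MW} reduces their design to finding a norm in which the coupled operator and its inverse are bounded independently of these constants. We consider the formulation with total pressure \cite{LMW,OR} and without interface multipliers, used in \cite{RTWY,Boon}; see \cite{ACS} for a recent second-order scheme with total pressure.

Boon, Hornkj{\o}l, Kuchta, Mardal and Ruiz-Baier \cite[Theorem 3.1]{Boon} found such a norm by measuring the pore pressure on the interface in a space of order $-1/2$, as had been done for Stokes--Darcy flow \cite{HKM,BKKM}. Their theorem needs a sufficiently regular interface that ends on clamped boundaries, and a traction boundary in each subdomain. Other boundary conditions, closed polygonal interfaces and the discrete problem are examined there by computation. Later work includes faster realizations of the fractional operators \cite{BHKMZ,Kuchta} and, for Stokes--Darcy flow in mixed form, a study of the boundary conditions \cite{HKMW} and preconditioners without fractional operators \cite{BHW,HKLR}. In \cite{BHW} flux continuity is built into the spaces. The HDG analysis in \cite{HKLR} uses a weighted $L^2$ term on the interface and assumes that the slip coefficient is bounded by a multiple of the square root of the permeability. We know of no result that removes the hypotheses of \cite[Theorem 3.1]{Boon}.

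We prove three results, each for the whole parameter range.
\begin{itemize}
\item The operator is a uniform isomorphism for every Lipschitz interface and every partition of the outer boundary (Theorem~\ref{th:main}). Closed interfaces, sealed cavities and floating solids are included. The norm is built from independent problems on small patches.
\item The norm of \cite{Boon} is robust exactly when the normal is a multiplier of the trace space (Theorem~\ref{th:iff}). A change of norm is therefore needed already for polygons.
\item The Taylor--Hood scheme of \cite{Boon} is uniformly stable on quasi-uniform meshes of polyhedral domains, again for all boundary partitions (Theorem~\ref{th:disc}). In the regime of low permeability the norm has a closed sparse form (Corollary~\ref{cor:nodal}).
\end{itemize}
The proofs rest on an alternative. Either the system controls the pore pressure in a weighted $L^2$ norm on the interface, or the friction is so strong that it controls the whole velocity jump in the reciprocally weighted norm. In both cases the coupling can be localized.

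Several tools are borrowed. The intermediate norm \eqref{eq:star} is a fitted norm in the sense of Hong, Kraus, Lymbery and Philo \cite{HKLP}. Lemma~\ref{lem:loc} is the usual additive Schwarz argument \cite{TW}, and testing with a transversal field is a classical device on Lipschitz domains \cite{Grisvard}. Example~\ref{ex:fail} adapts the rugosity effect \cite{CFS,BFN}, by which a constraint on one velocity component on a rough wall acts on the others.

\subsection{Outline}
We end this section with the geometric setting. Section~\ref{sec:model} states the problem and shows how the fractional norm loses robustness. Section~\ref{sec:wp} contains the new norm, the well-posedness theorem and the multiplier criterion. Section~\ref{sec:disc} treats the discretization.

\subsection{Preliminaries}\label{sec:prel}
Let $\Omega_F,\Omega_P\subset\mathbb R^d$, $d=2,3$, be disjoint, bounded, connected Lipschitz domains. The interface $\Sigma\neq\emptyset$ is a relatively open subset of both $\partial\Omega_F$ and $\partial\Omega_P$, with unit normal $\nn$ directed into $\Omega_P$. Put $\Gamma_i=\partial\Omega_i\setminus\Sigma$ and $\Gamma=\Gamma_F\cup\Gamma_P$. The rim $\partial\Sigma=\overline\Sigma\setminus\Sigma$ is empty or Lipschitz. By this we mean that near each of its points, and for $i=F,P$, a bi-Lipschitz chart identifies
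\begin{equation}\label{eq:chart}
\overline\Omega_i,\ \Sigma,\ \Gamma_i\quad\text{with}\quad\{x_1,x_2\ge0\},\ \{x_2=0<x_1\},\ \{x_1=0\le x_2\}.
\end{equation}

We write $\|\cdot\|_D$ for the $L^2(D)$ norm and omit $D$ when it is the subdomain on which the function is defined. The tangential part of a vector is $\Tt\ba=\ba-(\ba\cdot\nn)\nn$. The constants in $\lesssim$ and $\simeq$ depend only on the geometry and the boundary partition. Suprema of quotients exclude zero denominators.

Let $0<\rho\le\rho_0$. Let $\chi_j$ be the tensor-product hat functions of the grid $\rho\mathbb Z^d$, keeping only those $j$ for which $\chi_j\not\equiv0$ on $\overline\Sigma$. Define the patches
\[
U_j=B(\rho j,R\rho),\qquad \sigma_j=\Sigma\cap U_j .
\]
They have bounded overlap. We fix $R\ge4$ large and then $\rho_0$ small, depending only on the geometry and the boundary partition. By \eqref{eq:chart} we can arrange that $B(x_j,4\rho)\subset U_j\setminus\Gamma$ for some $x_j\in\Sigma$. The bumps $\phi_j=\min\{1,(3-|x-x_j|/\rho)_+\}$ then satisfy
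\begin{equation}\label{eq:bump}
\phi_j=0\text{ on }\Gamma\text{ and outside }U_j,\quad 0\le\phi_j\le1,\quad|\nabla\phi_j|\lesssim\rho^{-1},\quad\int_\Sigma\phi_j\simeq|\sigma_j|\simeq\rho^{d-1}.
\end{equation}
There are $\delta>0$ and a Lipschitz field $\be$ on $\mathbb R^d$ with $|\be|\le1$ and $\be\cdot\nn\ge2\delta$ a.e.\ on $\Sigma$ \cite[Lemma 1.5.1.9]{Grisvard}. For small $\rho_0$, the vector $\be_j=\be(\rho j)$ satisfies $\be_j\cdot\nn\ge\delta$ on $\sigma_j$. Splitting $\ba\in\mathbb R^d$ into its normal and tangential parts gives
\begin{equation}\label{eq:trans}
(\ba\cdot\be_j)(\ba\cdot\nn)\ge\delta|\ba|^2-2|\ba|\,|\Tt\ba|\qquad\text{a.e.\ on }\sigma_j .
\end{equation}
For $f\in H^1(\Omega_i)$, with mean value $\pi_jf$ on $\sigma_j$, we have
\begin{gather}
\sum_j\|f-\pi_jf\|_{\sigma_j}^2\lesssim\rho\,|f|_{H^{1/2}(\Sigma)}^2\lesssim\rho\|\nabla f\|^2,\label{eq:osc}\\
\sum_j\|f\|_{U_j\cap\Omega_i}^2\lesssim\rho\|f\|_\Sigma^2+\rho^2\|\nabla f\|^2,\qquad
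\rho\|f\|_\Sigma^2\lesssim\|f\|^2+\rho^2\|\nabla f\|^2.\label{eq:strip}
\end{gather}
Here \eqref{eq:osc} follows from the double-integral form of the seminorm and the trace theorem. The two bounds \eqref{eq:strip} follow by integrating in the charts along lines transversal to $\Sigma$. None of these constants grows when $\rho_0$ is decreased.

\section{Governing equations and weak formulation}\label{sec:model}
The parameters are constants $\mu_f,\mu_s,\lambda,\kappa>0$ and $\alpha,C_0,\gamma\ge0$. They are the viscosity, the Lam\'e constants, the permeability, the Biot--Willis coefficient, the storage capacity and the slip coefficient. We abbreviate
\[
K=\frac{\kappa}{\mu_f},\qquad\beta=\frac{\gamma\mu_f}{\sqrt\kappa},\qquad c_*=C_0+\frac{\alpha^2}{\lambda+2\mu_s}.
\]
Let $\bsig_F=2\mu_f\beps(\bu)-p_F\mathbf I$ and $\bsig_P=2\mu_s\beps(\bd)-\varphi\mathbf I$. One backward Euler step for the velocity $\bu$, fluid pressure $p_F$, displacement $\bd$, total pressure $\varphi$ and pore pressure $p_P$ reads
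\begin{align*}
&-\operatorname{\mathbf{div}}\bsig_F=\boldsymbol f_F,\qquad\vdiv\bu=0&&\text{in }\Omega_F,\\
&-\operatorname{\mathbf{div}}\bsig_P=\boldsymbol f_P,\qquad\varphi=\alpha p_P-\lambda\vdiv\bd&&\text{in }\Omega_P,\\
&C_0p_P+\tfrac\alpha\lambda(\alpha p_P-\varphi)-K\Delta p_P=m_P&&\text{in }\Omega_P,\\
&(\bu-\bd)\cdot\nn=-K\nabla p_P\cdot\nn,\qquad\bsig_F\nn=\bsig_P\nn=-p_P\nn-\beta\Tt(\bu-\bd)&&\text{on }\Sigma.
\end{align*}
The time step has been absorbed into $\bd,\mu_s,\lambda$ and $C_0$.

We impose $\bu=\mathbf0$, $\bd=\mathbf0$ and $p_P=0$ on three arbitrary closed sets $\Gamma_F^{\bu}\subset\Gamma_F$ and $\Gamma_P^{\bd},\Gamma_P^{p}\subset\Gamma_P$, any of which may be empty. Natural conditions hold elsewhere. The corresponding subspaces of $H^1$ are $\bV_F$, $\bV_P$ and $Q_P$, and
\[
\vec\bV=\bV_F\times\bV_P,\qquad\vec Q=L^2(\Omega_F)\times L^2(\Omega_P)\times Q_P,\qquad\bH=\vec\bV\times\vec Q .
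\]
We call $\Omega_F$ \emph{enclosed} if $\Gamma_F^{\bu}=\Gamma_F$, and $\Omega_P$ enclosed if $\Gamma_P^{\bd}=\Gamma_P$. A subdomain is \emph{anchored} if its clamped boundary has positive measure.

For $\vec\bv=(\bv,\bw)$ and $\vec q=(q_F,\psi,q_P)$, put $\jump{\vec\bv}=\bv-\bw$ on $\Sigma$ and
\begin{align*}
\|\vec\bv\|_A^2&=2\mu_f\|\beps(\bv)\|^2+2\mu_s\|\beps(\bw)\|^2+\beta\|\Tt\jump{\vec\bv}\|_\Sigma^2,\\
b(\vec\bv,\vec q)&=-(q_F,\vdiv\bv)_{\Omega_F}-(\psi,\vdiv\bw)_{\Omega_P}+\pair{q_P}{\jump{\vec\bv}\cdot\nn},\\
|\vec q|_C^2&=\lambda^{-1}\|\psi-\alpha q_P\|^2+C_0\|q_P\|^2+K\|\nabla q_P\|^2 .
\end{align*}
Let $A,B,C$ be the operators of these forms. The weak problem of \cite{Boon} is to find $(\vec\bu,\vec p)\in\bH$ with
\begin{equation}\label{eq:weak}
\cA(\vec\bu,\vec p)=F\ \text{ in }\bH',\qquad\cA=\begin{pmatrix}A&B'\\B&-C\end{pmatrix}.
\end{equation}

Let $\mu=\min\{2\mu_f,2\mu_s\}$ and $\mu_+=\max\{2\mu_f,2\mu_s\}$. The subscript $-$ marks a subdomain with coefficient $\mu$, and $+$ marks the other one. Thus $\bV_-$ is $\bV_F$ or $\bV_P$. Every $\vec\bv\in\vec\bV$ has a lifting $\hat\bz\in H^1(\Omega_-)^d$, subject to no condition on $\Gamma_-$, with
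\begin{equation}\label{eq:lift}
\hat\bz=\jump{\vec\bv}\ \text{ on }\Sigma,\qquad\|\nabla\hat\bz\|^2\lesssim\mu^{-1}\|\vec\bv\|_A^2+\|\jump{\vec\bv}\|_\Sigma^2 .
\end{equation}
Indeed, by Korn's inequality $\bv$ and $\bw$ differ from rigid motions by fields of $H^1$ norm $\lesssim\mu^{-1/2}\|\vec\bv\|_A$. Extend these fields to $\mathbb R^d$, and use that $\|\cdot\|_\Sigma$ is a norm on rigid motions.

We say that the configuration is \emph{standard} if both subdomains are anchored, neither is enclosed, and the traces of $\bV_F$ and $\bV_P$ on $\Sigma$ form the same space $\Lambda^d$, where $\Lambda$ is $H^{1/2}_{00}(\Sigma)$ or $H^{1/2}(\Sigma)$. Theorem 3.1 of \cite{Boon} concerns the first of these two cases with $\Sigma$ sufficiently regular. It states that $\cA$ is a uniform isomorphism for the squared norm
\begin{equation}\label{eq:frac}
\|\vec\bv\|_A^2+\frac{\|q_F\|^2}{2\mu_f}+\frac{\|\psi\|^2}{2\mu_s}+\Big(\frac1{2\mu_f}+\frac1{2\mu_s}\Big)\|q_P\|_{\Lambda'}^2+|\vec q|_C^2 .
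\end{equation}
The following example shows that the regularity assumption matters.

\begin{example}[The fractional norm on non-smooth interfaces]\label{ex:fail}
Take a standard configuration. Fix all parameters except $\kappa$, with $\gamma>0$, and allow the constants to depend on them. Let $r=\sqrt\kappa\to0$, so that $\beta\simeq1/r$. Denote by $\mathcal C_\kappa$ the norm of $\cA^{-1}$ with respect to \eqref{eq:frac}.

The pressure block of $\cA^{-1}$ is $-(BA^{-1}B'+C)^{-1}$. Hence the positive operator $BA^{-1}B'+C$ is bounded below by $1/\mathcal C_\kappa$. Evaluating its form at $(0,0,q)$ gives
\begin{equation}\label{eq:nec}
\|q\|_{\Lambda'}^2\lesssim\mathcal C_\kappa\big(N(q)^2+\|q\|^2+\kappa\|\nabla q\|^2\big),\qquad N(q)=\sup_{\vec\bv}\frac{\pair q{\jump{\vec\bv}\cdot\nn}}{\|\vec\bv\|_A}.
\end{equation}
Now let $d=2$ and $\bz=\jump{\vec\bv}$.

(a) \emph{A corner.} Suppose that near $0\in\Sigma$ the interface consists of two non-collinear segments. Let $\bz_1(s),\bz_2(s)$ be the values of $\bz$ on them at distance $s$ from $0$. Integration along circular arcs gives $\int|\bz_1-\bz_2|^2\,ds/s\lesssim\|\vec\bv\|_A^2$. As the two tangents are independent,
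\[
|\bz_1|+|\bz_2|\lesssim|\Tt\bz_1|+|\Tt\bz_2|+|\bz_1-\bz_2| .
\]
Therefore $\int(|\bz_1|^2+|\bz_2|^2)\,ds/(s+r)\lesssim\|\vec\bv\|_A^2$.

Let $\eta\ge0$ be a fixed cut-off with small support, equal to $1$ near $0$. Put $q=\eta/(|x|+r)$, $\zeta=-\eta\log(|x|+r)$ and $L=\log(1/r)$. By Cauchy--Schwarz $N(q)^2\lesssim L$, and also $\|q\|^2+\kappa\|\nabla q\|^2\lesssim L$. Moreover $\|\zeta\|_\Lambda^2\lesssim\|\zeta\|_{H^1}^2\lesssim L$ and $\pair q\zeta\gtrsim L^2$, so $\|q\|_{\Lambda'}^2\gtrsim L^3$. Hence
\[
\mathcal C_\kappa\gtrsim\log^2(1/\kappa).
\]

(b) \emph{A $C^{1,\theta}$ curve, $0<\theta\le1/2$.} Let $\Sigma$ contain the graph $\Sigma'$ over $[0,1]$ of a function with $f'(t)=\sum_{m\ge0}2^{-m\theta}\cos(2^{m+1}\pi t)$. Let $I$ be a dyadic interval of length $2^{-m}$ and $c\in\mathbb R$. The mean of $(f'-c)\cos(2^{m+M+1}\pi t)$ over $I$ equals $\frac122^{-(m+M)\theta}+O(2^{-m\theta-M})$. This holds because the terms of index at least $m$ are orthogonal on $I$, while the sum of the others has Lipschitz constant $O(2^{m(1-\theta)})$. Fixing $M$ large, we get
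\begin{equation}\label{eq:var}
\inf_c\|f'-c\|_I^2\gtrsim|I|^{1+2\theta}.
\end{equation}
So for a constant vector $\ba$, the mean of $|\Tt\ba|^2\simeq|a_1+a_2f'|^2$ over $I$ is $\gtrsim|I|^{2\theta}|\ba|^2$. Apply this to the means of $\bz$ over dyadic arcs of length $\simeq1/\beta$, and estimate the oscillation as in \eqref{eq:osc}. This gives
\begin{equation}\label{eq:rough}
\beta^{-2\theta}\|\bz\|_{\Sigma'}^2\lesssim\|\Tt\bz\|_\Sigma^2+\beta^{-1}|\bz|^2_{H^{1/2}(\Sigma)}\lesssim\beta^{-1}\|\vec\bv\|_A^2 .
\end{equation}
Take $q=\eta\,(1-\operatorname{dist}(\cdot,\Sigma)/r)_+$, where $\eta$ is a fixed cut-off near a point of $\Sigma'$. Then $N(q)^2\lesssim r^{1-2\theta}$ and $\|q\|^2+\kappa\|\nabla q\|^2\lesssim r$. Hence
\[
\mathcal C_\kappa\gtrsim\kappa^{\theta-1/2}.
\]
As $\theta\to0$, this approaches the growth $\kappa^{-1/2}$ reported in \cite{Boon} for single-physics preconditioners.
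\end{example}

In both cases the tangential friction obstructs the normal flux. A robust norm has to record where this happens.

\section{Well-posedness of the Biot--Stokes system}\label{sec:wp}
\subsection{A localized norm}
We use the patches of Section~\ref{sec:prel} with
\[
\rho=\min\{\ell,\rho_0\},\qquad\ell^2=\frac{K}{c_*+1/\mu}.
\]
On $H^1(\Omega_-)^d$ and $H^1(\Omega_P)$, respectively, define the quadratic forms
\begin{align*}
\sa(\by)&=\mu\|\nabla\by\|^2+\frac\mu\rho\|\by\|_\Sigma^2+\beta\|\Tt\by\|_\Sigma^2,\\
\sC(q)&=K\|\nabla q\|^2+c_*\|q\|^2+\Big(\frac\rho\mu+\frac K\rho\Big)\|q\|_\Sigma^2 .
\end{align*}
Let $\bV_j\subset\bV_-$ and $Q_j\subset Q_P$ consist of the functions that vanish outside $U_j$. For $g\in L^2(\Sigma)$ set
\[
\sW_j(g)=\sup_{\by\in\bV_j}\frac{\pair g{\by\cdot\nn}^2}{\sa(\by)},\qquad
\sM_j(g)=\sup_{q\in Q_j}\frac{\pair gq^2}{\sC(q)},
\]
and $\sW=\sum_j\sW_j$, $\sM=\sum_j\sM_j$. These are quadratic forms, and
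\begin{equation}\label{eq:triv}
\sW_j(g)\le\frac\rho\mu\|g\|_{\sigma_j}^2,\qquad\sM_j(g)\le\frac\mu\rho\|g\|_{\sigma_j}^2 .
\end{equation}

Let $\bar q_F$ be the mean of $q_F$ if $\Omega_F$ is enclosed, and $0$ otherwise. Define $\bar\psi$ in the same way on $\Omega_P$. Let $\bar q_-$ be the one of these two numbers that belongs to $\Omega_-$. By the divergence theorem $b=b_\Omega+b_\Sigma$, where
\begin{align*}
b_\Omega(\vec\bv,\vec q)&=-(q_F-\bar q_F,\vdiv\bv)_{\Omega_F}-(\psi-\bar\psi,\vdiv\bw)_{\Omega_P},\\
b_\Sigma(\vec\bv,\vec q)&=\pair{q_P-\bar q_-}{\jump{\vec\bv}\cdot\nn}+(\bar\psi-\bar q_F)\pair1{\bv_+\cdot\nn},
\end{align*}
and $\bv_+$ is the component of $\vec\bv$ on $\Omega_+$. The pressures are measured by $\|\vec q\|_Q^2=|\vec q|_B^2+|\vec q|_C^2$, with
\begin{equation}\label{eq:Q}
|\vec q|_B^2=\frac{\|q_F-\bar q_F\|^2}{2\mu_f}+\frac{\|\psi-\bar\psi\|^2}{2\mu_s}+\frac{|\bar\psi-\bar q_F|^2}{\mu_+}+\sW(q_P-\bar q_-).
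\end{equation}
For fixed parameters, $\|\cdot\|_Q$ is equivalent to the usual norm on
\[
\vec Q_c=\Big\{\vec q\in\vec Q:\ \bar q_F=\bar\psi=0,\ \int_{\Omega_P}q_P=0\Big\}.
\]
Hence $\vec Q=\vec Q_c\oplus\vec Q_0$, where the $Q$-orthogonal complement $\vec Q_0$ has dimension at most three. We set
\begin{gather}
\|\vec\bv\|_V^2=\|\vec\bv\|_A^2+\sM(\jump{\vec\bv}\cdot\nn)+\sup_{\vec q\in\vec Q_0}\frac{b_\Sigma(\vec\bv,\vec q)^2}{\|\vec q\|_Q^2},\label{eq:V}\\
\|(\vec\bv,\vec q)\|_\epsilon^2=\|\vec\bv\|_V^2+\|\vec q\|_Q^2 .\label{eq:norm}
\end{gather}
For some boundary conditions $\cA$ has a kernel of rigid motions or constant pressures, so we allow \eqref{eq:norm} to be a seminorm.

\begin{theorem}\label{th:main}
Let the geometry be as in Section~\ref{sec:prel}, with any boundary partition. There are constants $C_1,C_2$, independent of $\mu_f,\mu_s,\lambda,\kappa>0$ and $\alpha,C_0,\gamma\ge0$, such that for all $x,y\in\bH$
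\begin{equation}\label{eq:main}
|\langle\cA x,y\rangle|\le C_1\|x\|_\epsilon\|y\|_\epsilon,\qquad\|x\|_\epsilon\le C_2\sup_{y'\in\bH}\frac{\langle\cA x,y'\rangle}{\|y'\|_\epsilon}.
\end{equation}
The null space of $\|\cdot\|_\epsilon$ is the finite-dimensional space $\ker\cA$. On the Hilbert space $\bH_\epsilon=\bH/\ker\cA$, the operator $\cA:\bH_\epsilon\to\bH_\epsilon'$ is a symmetric isomorphism with $\|\cA\|\le C_1$ and $\|\cA^{-1}\|\le C_2$.
\end{theorem}

\begin{proof}
If $\|\vec q\|_Q=0$, then $q_P$ is constant. Since $\phi_j\be_j\in\bV_j$ has nonzero flux, $\sW(1)>0$, and so $q_P=\bar q_-$. Thus $b_\Omega(\cdot,\vec q)=b_\Sigma(\cdot,\vec q)=0$. Define
\begin{equation}\label{eq:star}
\|\vec\bv\|_*^2=\|\vec\bv\|_A^2+\sup_{\vec q\in\vec Q}\frac{b_\Sigma(\vec\bv,\vec q)^2}{\|\vec q\|_Q^2}.
\end{equation}
Lemma~\ref{lem:key} below shows that $\|\cdot\|_*\simeq\|\cdot\|_V$. As $|b_\Omega(\vec\bv,\vec q)|\lesssim\|\vec\bv\|_A|\vec q|_B$, the first bound follows from the Cauchy--Schwarz inequality.

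For the second bound let $x=(\vec\bu,\vec p)$, and let $Y$ be the supremum in \eqref{eq:main}. Testing with $(\vec\bu,-\vec p)$ gives
\[
E^2:=\|\vec\bu\|_A^2+|\vec p|_C^2\le Y\|x\|_\epsilon .
\]
Testing with $(\vec\bv,0)$ and $(0,\vec q)$ gives
\[
b(\vec\bv,\vec p)\le(Y+E)\|\vec\bv\|_V,\qquad b(\vec\bu,\vec q)\le(Y+E)\|\vec q\|_Q .
\]
By Lemmas~\ref{lem:infsup} and~\ref{lem:key}, the first inequality implies $|\vec p|_B\lesssim Y+E$. The second implies $\|\vec\bu\|_V\lesssim\|\vec\bu\|_*\lesssim Y+E$. Hence $\|x\|_\epsilon\lesssim Y+(Y\|x\|_\epsilon)^{1/2}$, which proves \eqref{eq:main}.

The two bounds identify the null space with $\ker\cA$. For fixed parameters $\|\cdot\|_\epsilon$ is continuous on $\bH$. By the Korn and Poincar\'e inequalities it is coercive on a closed subspace of finite codimension. So its null space is finite-dimensional and the quotient is complete. A bounded symmetric operator that is bounded below is an isomorphism.
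\end{proof}

We now prove the lemmas.

\begin{lemma}\label{lem:loc}
For all $\by\in H^1(\Omega_-)^d$ and $q\in H^1(\Omega_P)$,
\begin{equation}\label{eq:split}
\sum_j\sa(\chi_j\by)\lesssim\sa(\by),\qquad\sum_j\sC(\chi_jq)\lesssim\sC(q).
\end{equation}
Moreover, for all $g\in L^2(\Sigma)$,
\begin{equation}\label{eq:dual}
\sW(g)\simeq\sup_{\by\in\bV_-}\frac{\pair g{\by\cdot\nn}^2}{\sa(\by)},\qquad\sM(g)\simeq\sup_{q\in Q_P}\frac{\pair gq^2}{\sC(q)} .
\end{equation}
\end{lemma}
\begin{proof}
The product rule and \eqref{eq:strip} give $\sum_j\|\nabla(\chi_jf)\|^2\lesssim\|\nabla f\|^2+\rho^{-1}\|f\|_\Sigma^2$. This implies \eqref{eq:split}. Since $\sum_j\chi_j=1$ on $\Sigma$, the inequalities $\gtrsim$ in \eqref{eq:dual} follow by Cauchy--Schwarz.

Conversely, let $\by_j\in\bV_j$ be the Riesz representatives, so that $\sa(\by_j)=\pair g{\by_j\cdot\nn}=\sW_j(g)$. Their sum $\by$ satisfies $\pair g{\by\cdot\nn}=\sW(g)$ and, by bounded overlap, $\sa(\by)\lesssim\sW(g)$. The argument for $\sM$ is the same.
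\end{proof}

\begin{lemma}\label{lem:infsup}
For all $\vec p=(p_F,\varphi,p_P)\in\vec Q$ we have $|\vec p|_B\lesssim S:=\sup_{\vec\bv\in\vec\bV}b(\vec\bv,\vec p)/\|\vec\bv\|_*$.
\end{lemma}
\begin{proof}
We bound the terms of \eqref{eq:Q} in turn.
\begin{enumerate}
\item The divergence has a bounded right inverse from mean-free $L^2(\Omega_i)$ functions into $H_0^1(\Omega_i)^d$ \cite[Chapter I]{GR}. If $\Omega_i$ is not enclosed, there is also a fixed field in $\bV_i$ that vanishes on $\Sigma$ and has nonzero total flux. So we can solve $\vdiv\bv=-(p_F-\bar p_F)/(2\mu_f)$ and $\vdiv\bw=-(\varphi-\bar\varphi)/(2\mu_s)$ with $H^1$ bounds and with zero traces on $\Sigma$. For this pair $b_\Sigma(\vec\bv,\cdot)=0$ and $\|\vec\bv\|_*=\|\vec\bv\|_A$. Hence the first two terms are $\lesssim S^2$. It follows that $|b_\Sigma(\vec\bv,\vec p)|\lesssim S\|\vec\bv\|_*$ for every $\vec\bv$.

\item Let $\boldsymbol\Phi$ be the multiple with unit flux through $\Sigma$ of one field $\phi_j\be_j$ built at the scale $\rho_0$. For $\vec\bv=(\boldsymbol\Phi,\boldsymbol\Phi)$ the jump vanishes and $b_\Sigma(\vec\bv,\vec q)=\bar\psi-\bar q_F$. Thus $\|\vec\bv\|_*^2\lesssim\mu_+$, and the third term is $\lesssim S^2$.

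\item Given $\by\in\bV_-$, let $\vec\bv$ be zero on $\Omega_+$ and $\pm\by$ on $\Omega_-$, with the sign chosen so that $\jump{\vec\bv}=\by$. Then $b_\Sigma(\vec\bv,\vec q)=\pair{q_P-\bar q_-}{\by\cdot\nn}$, and \eqref{eq:dual} gives $\|\vec\bv\|_*^2\lesssim\sa(\by)$. Using \eqref{eq:dual} once more, $\sW(p_P-\bar p_-)\lesssim S^2$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:key}
For all $\vec\bv\in\vec\bV$ we have $\|\vec\bv\|_V\simeq\|\vec\bv\|_*$.
\end{lemma}
\begin{proof}
Write $\bz=\jump{\vec\bv}$. We will use the pointwise identity
\begin{equation}\label{eq:min}
\min_{\psi\in\mathbb R}\Big(\frac{(\psi-\alpha q)^2}\lambda+\frac{\psi^2}{2\mu_s}\Big)=\frac{\alpha^2q^2}{\lambda+2\mu_s},\qquad\text{attained at }\psi=\vartheta q,\quad\vartheta=\frac{2\mu_s\alpha}{\lambda+2\mu_s}.
\end{equation}
The proof has six steps.
\begin{enumerate}
\item \emph{The bound $\|\vec\bv\|_V\lesssim\|\vec\bv\|_*$.} For $q\in Q_P$ take $\vec q=(0,\vartheta q,q)$. By \eqref{eq:min}, $\bar\psi^2/(2\mu_s)\lesssim\sC(q)$. Also $\bar q_-^2/\mu\le\bar\psi^2/(2\mu_s)$, because $\bar q_-=0$ if $\Omega_-=\Omega_F$. With \eqref{eq:triv} and \eqref{eq:min} this gives $\|\vec q\|_Q^2\lesssim\sC(q)$. Therefore
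\[
\pair q{\bz\cdot\nn}=b(\vec\bv,\vec q)+(\vartheta q,\vdiv\bw)_{\Omega_P}\lesssim\|\vec\bv\|_*\,\sC(q)^{1/2}.
\]
By \eqref{eq:dual}, $\sM(\bz\cdot\nn)\lesssim\|\vec\bv\|_*^2$. The other terms of \eqref{eq:V} are bounded by $\|\vec\bv\|_*^2$ by definition.

\item \emph{Reduction of the converse.} Since $\vec Q_c$ and $\vec Q_0$ are orthogonal, it suffices to show that, for $\vec q\in\vec Q_c$ and $q=q_P$,
\begin{equation}\label{eq:goal}
\pair q{\bz\cdot\nn}^2\lesssim\big(\|\vec\bv\|_A^2+\sM(\bz\cdot\nn)\big)\|\vec q\|_Q^2 .
\end{equation}
For such $\vec q$, \eqref{eq:min} gives
\begin{equation}\label{eq:known}
K\|\nabla q\|^2+c_*\|q\|^2+\sW(q)\le\|\vec q\|_Q^2 .
\end{equation}
In steps 3 and 4 we prove
\begin{equation}\label{eq:P}
\Big(\frac\rho\mu+\frac K\rho\Big)\|q\|_\Sigma^2\lesssim\|\vec q\|_Q^2 .
\end{equation}
Then $\sC(q)\lesssim\|\vec q\|_Q^2$, and \eqref{eq:goal} follows from \eqref{eq:dual}.

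\item \emph{Large permeability or storage.} If $\ell\ge\rho_0$, then $\rho=\rho_0$ and $1/\mu\le K/\rho_0^2$. So \eqref{eq:P} follows from the trace and Poincar\'e inequalities, as $q$ has mean zero. If $\ell<\rho_0$ and $\mu c_*>2$, then $\rho/\mu+K/\rho\le2\rho c_*$. Now \eqref{eq:P} follows from \eqref{eq:strip}, \eqref{eq:known} and $c_*\ell^2\le K$.

From here on we assume $\ell<\rho_0$ and $\mu c_*\le2$. Then $\rho=\ell$ and
\begin{equation}\label{eq:scale}
\ell^2\le\mu K\le3\ell^2 .
\end{equation}

\item \emph{Weak friction, $\beta\rho<\mu$.} Put $Z^2=\rho^{d-1}\sum_j|\pi_jq|^2$ and $\by=\sum_j(\pi_jq)\phi_j\be_j\in\bV_-$. By \eqref{eq:bump}, $\sa(\by)\lesssim(\mu/\rho)Z^2$. Using $\be_j\cdot\nn\ge\delta$, \eqref{eq:osc} and \eqref{eq:dual}, we obtain
\[
Z^2\lesssim|\pair q{\by\cdot\nn}|+Z\rho^{1/2}\|\nabla q\|\lesssim Z\Big(\frac\mu\rho\sW(q)+\rho\|\nabla q\|^2\Big)^{1/2}.
\]
Since $\|q\|_\Sigma^2\lesssim Z^2+\rho\|\nabla q\|^2$, this gives $(\rho/\mu)\|q\|_\Sigma^2\lesssim\sW(q)+K\|\nabla q\|^2$. By \eqref{eq:known} and \eqref{eq:scale}, \eqref{eq:P} holds.

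\item \emph{Strong friction, $\beta\rho\ge\mu$: control of the jump.} We claim that
\begin{equation}\label{eq:J}
\frac\mu\rho\|\bz\|_\Sigma^2\lesssim\|\vec\bv\|_A^2+\sM(\bz\cdot\nn).
\end{equation}
Put $Z^2=\rho^{d-1}\sum_j|\pi_j\bz|^2$ and $O^2=\sum_j\|\bz-\pi_j\bz\|_{\sigma_j}^2$. The function $g=\sum_j(\pi_j\bz\cdot\be_j)\phi_j$ lies in $Q_P$. Because $\mu K\le3\rho^2$ and $\mu c_*\le2$, it satisfies $\sC(g)\lesssim(\rho/\mu)Z^2$.

Take $\ba=\pi_j\bz$ in \eqref{eq:trans}, multiply by $\phi_j$, integrate over $\Sigma$ and sum over $j$. Replacing $\pi_j\bz$ by $\bz$ in the factors $\ba\cdot\nn$ and $\Tt\ba$ causes an error $\lesssim ZO$. Thus
\[
Z^2\lesssim|\pair g{\bz\cdot\nn}|+Z\big(\|\Tt\bz\|_\Sigma+O\big).
\]
We have $\|\Tt\bz\|_\Sigma^2\le(\rho/\mu)\|\vec\bv\|_A^2$. By \eqref{eq:osc} and \eqref{eq:lift}, $O^2\lesssim(\rho/\mu)\|\vec\bv\|_A^2+\rho\|\bz\|_\Sigma^2$. With \eqref{eq:dual} we find
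\[
\|\bz\|_\Sigma^2\lesssim Z^2+O^2\lesssim\frac\rho\mu\big(\|\vec\bv\|_A^2+\sM(\bz\cdot\nn)\big)+\rho\|\bz\|_\Sigma^2 .
\]
This constant does not depend on $\rho_0$. For small $\rho_0$ the last term is absorbed, and \eqref{eq:J} follows.

\item \emph{Strong friction: conclusion.} Let $\hat\bz$ be the lifting \eqref{eq:lift} and $\by_j=\chi_j\hat\bz$. By \eqref{eq:split} and \eqref{eq:J},
\[
\sum_j\sa(\by_j)\lesssim\sa(\hat\bz)\lesssim\|\vec\bv\|_A^2+\sM(\bz\cdot\nn).
\]
The field $\by_j$ need not satisfy the essential boundary condition. However, Lemma~\ref{lem:trunc} below and \eqref{eq:triv} give
\begin{align}
|\pair q{\by_j\cdot\nn}|&\le|\pi_jq|\,\|\by_j\|_{L^1(\Sigma)}+\|q-\pi_jq\|_{\sigma_j}\|\by_j\|_\Sigma\notag\\
&\lesssim\Big(\sW_j(\pi_jq)+\frac\rho\mu\|q-\pi_jq\|^2_{\sigma_j}\Big)^{1/2}\sa(\by_j)^{1/2}\notag\\
&\lesssim\Big(\sW_j(q)+\frac\rho\mu\|q-\pi_jq\|^2_{\sigma_j}\Big)^{1/2}\sa(\by_j)^{1/2}.\label{eq:patch}
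\end{align}
By \eqref{eq:osc} and \eqref{eq:scale}, the expressions in the last bracket have sum $\lesssim\sW(q)+K\|\nabla q\|^2$. Since $\sum_j\by_j=\bz$ on $\Sigma$, Cauchy--Schwarz and \eqref{eq:known} give \eqref{eq:goal}.\qedhere
\end{enumerate}
\end{proof}

The last lemma makes the argument independent of the boundary conditions. Hardy's inequality fails in $H^{1/2}$, so a cut-off that vanishes on $\partial\Sigma$ cannot be sharpened at bounded cost. We use a nonlinear truncation.

\begin{lemma}\label{lem:trunc}
Let $\beta\rho\ge\mu$. If $\by\in H^1(\Omega_-)^d$ vanishes outside $U_j$, then $\|\by\|_{L^1(\Sigma)}^2\lesssim\sW_j(1)\,\sa(\by)$.
\end{lemma}
\begin{proof}
Dividing $\sa$ by $\mu$ does not change the claim, so let $\mu=1$. We may assume that the trace of $\by$ on $\Sigma$ is nonzero, and scale $\by$ so that $\|\by\|_{L^1(\Sigma)}=\sa(\by)=:\tau$. We must show that $\sW_j(1)\gtrsim\tau$. Let $f=|\by|$.
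\begin{enumerate}
\item We first construct $f_2\in H^1(\Omega_-)$ with
\begin{equation}\label{eq:f2}
0\le f_2\le f,\qquad f_2=0\text{ on }\Gamma_-,\qquad\|\nabla f_2\|^2\lesssim\tau,\qquad\int_\Sigma f_2\ge\frac\tau2 .
\end{equation}
If $\overline U_j\cap\Gamma_-=\emptyset$, take $f_2=f$. Otherwise, for small $\rho_0$, the patch lies in one of finitely many charts \eqref{eq:chart}. We work in that chart and extend $f$ by zero to $\{x_1,x_2>0\}$. For $L\ge2$ put
\[
f_1=(f-x_2)_+,\qquad f_2=\min\{f_1,Lx_1\}.
\]
On a line parallel to the $x_2$-axis we have $f\le f|_{x_2=0}+\frac12x_2+\frac12\int|\partial_2f|^2dx_2$. So $f_1>0$ forces $x_2\le2f|_{x_2=0}+\int|\partial_2f|^2dx_2$. Integrating over these lines gives $|\{f_1>0\}|\lesssim\tau$. Hence $\|\nabla f_1\|^2\lesssim\tau$ and $\|\nabla f_2\|^2\lesssim L^2\tau$.

\item Let $G=\{f>L(x_1+x_2)\}$. On $G$ we have $f_1>\frac L2(x_1+x_2)$. Consider a planar section with $x_3$ fixed, or the whole quadrant if $d=2$. Let $m$ be the sum of the area of $\{f_1>0\}$ and of $\int|\nabla f_1|^2$ in this section. The planar Sobolev inequality $\|g\|_{L^2}\lesssim\|\nabla g\|_{L^1}$, applied to $f_1$ and to $f_1^2$, gives $\int f_1^2\lesssim m^2$ and $\int f_1^4\lesssim m^3$.

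Splitting the section at $x_1+x_2=t$, we see that its intersection with $G$ has area $\lesssim t^2+m^3(Lt)^{-4}$. Choose $t^2=mL^{-4/3}$ and integrate over the sections to get $|G|\lesssim L^{-4/3}\tau$. On $\Sigma$, the function $f-f_2$ is the trace of $(f-L(x_1+x_2))_+$. Therefore
\[
\int_\Sigma(f-f_2)\lesssim\int_G\big(|\partial_2f|+L\big)\lesssim\big(L^{-2/3}+L^{-1/3}\big)\tau .
\]
A fixed large $L$ gives \eqref{eq:f2}.

\item Put $\by'=f_2\,|\by|^{-2}(\by\cdot\be_j)\,\by$, with $\by'=\mathbf0$ where $\by=\mathbf0$. Since $0\le f_2\le|\by|$, this is a Lipschitz function of $(f_2,\by)$, and $|\nabla\by'|\lesssim|\nabla f_2|+|\nabla\by|$. It vanishes on $\Gamma_-$, and it equals $\by$ times a scalar of modulus at most one. Thus $\by'\in\bV_j$ and $\sa(\by')\lesssim\tau$. By \eqref{eq:trans}, $\by'\cdot\nn\ge\delta f_2-2|\Tt\by|$, so
\[
\pair1{\by'\cdot\nn}\ge\frac{\delta\tau}2-2\Big(\frac{|\sigma_j|\tau}\beta\Big)^{1/2}.
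\]
If $\tau\ge64|\sigma_j|/(\delta^2\beta)$, this is at least $\delta\tau/4$, and $\sW_j(1)\gtrsim\tau$. Otherwise we test with $\phi_j\be_j$. As $\beta\rho\ge1$, we have $\sa(\phi_j\be_j)\lesssim\beta\rho^{d-1}$, and hence $\sW_j(1)\gtrsim\rho^{d-1}/\beta\gtrsim\tau$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The preconditioner and interface weights}
By Theorem~\ref{th:main}, the Riesz map $\mathcal R:\bH_\epsilon'\to\bH_\epsilon$ is a block-diagonal preconditioner with $\operatorname{cond}(\mathcal R\cA)\le C_1C_2$; see \cite{MW}. Only a few numbers per patch are needed to define it. Let $\mathbb M_j$ be the symmetric matrix with $\ba\cdot\mathbb M_j\ba=\sM_j(\ba\cdot\nn)$. Let $P_j$ be the $L^2(\sigma_j)$ projection onto rigid motions, and put
\[
\omega=\sum_j\frac{\sW_j(1)}{|\sigma_j|}\mathbf 1_{\sigma_j},\qquad\mathbb M=\sum_j\frac{\mathbb M_j}{|\sigma_j|}\mathbf 1_{\sigma_j}.
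\]

\begin{corollary}\label{cor:weights}
Theorem~\ref{th:main} remains true if $\sW(q_P-\bar q_-)$ is replaced by $\int_\Sigma\omega\,(q_P-\bar q_-)^2$ and $\sM(\jump{\vec\bv}\cdot\nn)$ is replaced by $\sum_j\sM_j((P_j\jump{\vec\bv})\cdot\nn)$. If both subdomains are anchored, the latter may also be replaced by $\int_\Sigma\jump{\vec\bv}\cdot\mathbb M\jump{\vec\bv}$.
\end{corollary}
\begin{proof}
On each patch the old and new pressure seminorms agree on constants, and both obey \eqref{eq:triv}. So they differ by at most $2(\rho/\mu)^{1/2}\|q_P-\pi_jq_P\|_{\sigma_j}$. By \eqref{eq:osc} and $\rho^2\le\mu K$, the squares of these differences have sum $\lesssim|\vec q|_C^2$.

For the velocity terms the corresponding error is $(\mu/\rho)\sum_j\|\bz-P_j\bz\|_{\sigma_j}^2$, where $\bz=\jump{\vec\bv}$. In the anchored case $\pi_j$ takes the place of $P_j$. By \eqref{eq:osc} and Korn's inequality this is $\lesssim\|\vec\bv\|_A^2$. The last term of \eqref{eq:V} may be formed with either pressure inner product, since Lemma~\ref{lem:key} uses only the orthogonality of $\vec Q_c$ and $\vec Q_0$.
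\end{proof}

\begin{example}[Constant weights are not enough]
Take a standard configuration in which $\Sigma$ contains a segment and the curve $\Sigma'$ of Example~\ref{ex:fail}(b), with $\theta<1/2$. Let $\mu_f=\mu_s=\lambda=1$ and $\alpha=C_0=0$. Replace the fractional term in \eqref{eq:frac} by $m\|\jump{\vec\bv}\cdot\nn\|_\Sigma^2+w\|q_P\|_\Sigma^2$. Suppose that \eqref{eq:main} holds uniformly for some parameter-dependent numbers $m,w\ge0$.

Apply the second bound to a fixed pore pressure whose trace is nonzero and supported in $\Sigma'$. By \eqref{eq:rough}, $w\lesssim\kappa$ once $\gamma$ is large enough. Apply the first bound to a fixed normal field and a fixed pressure on the segment. This gives $1\lesssim(1+m)\kappa$.

Now take a normal field on the segment with trace $\zeta=\frac{d}{ds}(r\eta\sin(s/r))$, where $r=\sqrt\kappa$ and $\eta$ is a fixed cut-off, and extend it into a layer of width $r$. Then $\|\zeta\|_\Sigma\simeq1$, $\|\vec\bv\|_A^2\lesssim1/r$ and $\pair q\zeta^2\lesssim r\|\nabla q\|^2$. The second bound gives $m\lesssim\kappa^{-1/2}$. This is a contradiction for small $\kappa$.
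\end{example}

\subsection{When the fractional norm is robust}
\begin{theorem}\label{th:iff}
In a standard configuration with a Lipschitz interface, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cA$ and $\cA^{-1}$ are bounded in the norm \eqref{eq:frac}, uniformly in all parameters.
\item[(ii)] For one choice of the other parameters, with $\gamma>0$, $\mathcal C_\kappa$ stays bounded along some sequence $\kappa\to0$.
\item[(iii)] The map $\zeta\mapsto\zeta\nn$ is bounded from $\Lambda$ to $\Lambda^d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). That (iii) implies (i) is in essence the argument of \cite{Boon}. Indeed, (iii) gives $\|\bz\cdot\nn\|_\Lambda\lesssim\|\bz\|_{\Lambda^d}$, so $b$ is uniformly continuous. Also, each $\zeta\nn$ is the trace of a field in $\bV_-$ with $H^1$ norm $\lesssim\|\zeta\|_\Lambda$ and with no tangential part. These fields and those in step 1 of Lemma~\ref{lem:infsup} bound the three middle terms of \eqref{eq:frac} by a multiple of $\sup_{\vec\bv}b(\vec\bv,\vec q)^2/\|\vec\bv\|_A^2$. The proof of Theorem~\ref{th:main} then applies with $\|\cdot\|_A$ in place of $\|\cdot\|_V$.

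Assume (ii). The set $\mathcal K=\{\zeta\in L^2(\Sigma):\|\zeta\nn\|_{\Lambda^d}\le1\}$ is closed, convex and symmetric in $L^2(\Sigma)$. Fix $q\in Q_P$, and take maximizers for $N(q)$ with $\|\vec\bv\|_A=1$. Their jumps are bounded in $\Lambda^d$. Their tangential parts tend to zero in $L^2(\Sigma)$, because $\beta\to\infty$. Every weak limit is therefore a normal field, and
\[
\limsup_{\kappa\to0}N(q)\lesssim\sup_{\zeta\in\mathcal K}\pair q\zeta .
\]
By \eqref{eq:nec} there is $c>0$, independent of $q$, with $\|q\|_{\Lambda'}\le c\,(\sup_{\zeta\in\mathcal K}\pair q\zeta+\|q\|_{\Omega_P})$. Replace $q$ by $q\,(1-m\operatorname{dist}(\cdot,\Sigma))_+$ and let $m\to\infty$. This removes the last term. Since the traces of $Q_P$ are dense in $L^2(\Sigma)$,
\[
\|q\|_{\Lambda'}\le c\sup_{\zeta\in\mathcal K}\pair q\zeta\qquad\forall q\in L^2(\Sigma).
\]
By the Hahn--Banach separation theorem the unit ball of $\Lambda$ lies in $c\mathcal K$, which is (iii).
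\end{proof}

Condition (iii) holds for $C^{1,\theta}$ interfaces with $\theta>1/2$, as one sees from the double-integral form of the seminorm; see \cite{MS} for the general theory of multipliers. For such interfaces, Theorem~\ref{th:iff} also covers the traction configuration $\Lambda=H^{1/2}(\Sigma)$ that was tested numerically in \cite{Boon}.

On the other hand, (iii) implies $\nn\in H^{1/2}_{\rm loc}(\Sigma)^d$, which excludes corners and edges. It also excludes the curve of Example~\ref{ex:fail}(b) with $\theta=1/2$. There \eqref{eq:var} shows that $\sum_I|I|^{-1}\inf_c\|f'-c\|_I^2$ diverges over the dyadic subintervals of any interval, whereas this sum is $\lesssim|f'|^2_{H^{1/2}}$.

\section{Discretization and robust preconditioners}\label{sec:disc}
\subsection{Uniform stability of the Taylor--Hood scheme}
Let the subdomains be polyhedral. Consider shape-regular, quasi-uniform simplicial meshes of maximal diameter $h$ that match on $\Sigma$ and resolve $\Sigma$ and the boundary partition. As in \cite{Boon}, we use continuous elements of degree $k+1$ for $\bu,\bd,p_P$ and of degree $k\ge1$ for $p_F,\varphi$. We assume that in each subdomain the Taylor--Hood pair satisfies the uniform Stokes inf-sup condition for velocities in $H_0^1$ and mean-free pressures. This holds under mild conditions on the mesh \cite[Section 8.8]{BBF}. Constants may now also depend on $k$ and on the constants in these mesh assumptions.

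Let $I_m$ denote Lagrange interpolation of degree $m$, and let $\xi_x$ be the nodal basis functions of degree $k+1$. We define \eqref{eq:norm} with the finite element spaces in place of the continuous ones, and make three adjustments.
\begin{itemize}
\item The patch scale is $\rho=\max\{h,\min\{\ell,\rho_0\}\}$.
\item The term $(\alpha^2/\lambda)\|q-I_kq\|^2$ is added to $\sC(q)$.
\item If $h>\ell$, the elements of $\vec Q_c$ must also satisfy
\begin{equation}\label{eq:rim}
q_P(x)=0\quad\text{and}\quad\int_\Sigma q_P\,\xi_x\nn=\mathbf0\qquad\text{for all nodes }x\in\partial\Sigma .
\end{equation}
\end{itemize}
Thus $\dim\vec Q_0\le3+(d+1)N_\partial$, where $N_\partial$ is the number of nodes on $\partial\Sigma$. This number is zero for a closed interface, bounded for $d=2$, and $O(1/h)$ for $d=3$.

\begin{theorem}\label{th:disc}
For $h\le\rho_0$, the bounds \eqref{eq:main} hold on the finite element space. The constants are independent of $h$ and of all material parameters. This is true for every boundary partition.
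\end{theorem}
\begin{proof}
It suffices to prove the discrete forms of Lemmas~\ref{lem:loc}, \ref{lem:infsup} and~\ref{lem:key}. We replace $\phi_j$ by $I_1\phi_j$, which still satisfies \eqref{eq:bump} because $h\le\rho$. The new term in $\sC$ vanishes on linear combinations of these bumps.
\begin{enumerate}
\item \emph{Lemma~\ref{lem:loc}.} Let $f$ be a polynomial of degree $k+1$ on an element $T$, and $m\in\{k,k+1\}$. Equivalence of norms gives $\|I_m(\chi_jf)\|_T\lesssim\|f\|_T$, and the same holds on facets. Subtracting one value of $\chi_j$ on $T$ and using an inverse inequality gives
\[
\|\nabla I_m(\chi_jf)\|_T\lesssim\|\nabla f\|_T+\rho^{-1}\|f\|_T .
\]
These bounds also hold with $1$ in place of $\chi_j$. On a facet, $\Tt$ commutes with interpolation. Hence \eqref{eq:split} holds for the pieces
\[
I_{k+1}(\chi_j\by)\qquad\text{and}\qquad I_k(\chi_jq)+I_{k+1}\big(\chi_j(q-I_kq)\big).
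\]
For the new term in $\sC$, note that $1-I_k$ annihilates $I_k(\chi_jq)$. The pieces vanish outside $U_j$, preserve the essential conditions, and sum to $\by$ and $q$ on $\Sigma$. So \eqref{eq:dual} follows as before.

\item \emph{Lemma~\ref{lem:infsup}.} In its first step, use the discrete Stokes inf-sup condition for the mean-free part of each pressure. In a subdomain that is not enclosed, the mean is then controlled by the interpolant of a fixed field with nonzero flux through the traction boundary. The other two steps are unchanged.

\item \emph{Lemma~\ref{lem:key}, steps 1, 2 and 5.} In step 1 take $\psi=\vartheta I_kq$. By \eqref{eq:min},
\[
\frac{\|\psi-\alpha q\|^2}\lambda+\frac{\|\psi\|^2}{2\mu_s}\lesssim c_*\|q\|^2+\frac{\alpha^2}\lambda\|q-I_kq\|^2\le\sC(q),
\]
which is all that step needs. In step 2 we have $\alpha(q-I_kq)=(1-I_k)(\alpha q-\psi)$, so the new term is $\lesssim|\vec q|_C^2$. Hence \eqref{eq:P} still implies \eqref{eq:goal}. Step 5 requires of the parameters only $\mu K\le3\rho^2$, $\mu c_*\le2$ and $\beta\rho\ge\mu$. These remain true, so \eqref{eq:J} holds under strong friction.

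\item \emph{The remaining steps when $h\le\ell$.} Steps 3 and 4 are unchanged. In step 6, replace $\hat\bz$ by a Scott--Zhang interpolant \cite{SZ}, which is stable in the $H^1$ seminorm and keeps the piecewise polynomial trace on $\Sigma$. Put $\by_j=I_{k+1}(\chi_j\hat\bz)$.

If $\overline U_j\cap\Gamma=\emptyset$, then $\by_j\in\bV_j$ and \eqref{eq:patch} is immediate. For the other patches we use that $\Sigma$ is polyhedral. With $R$ large and $\rho_0$ small, we can place $x_j$ so that $\Sigma\cap B(x_j,4\rho)$ is flat. Testing with $\phi_j\nn(x_j)$ gives $\sW_j(1)\gtrsim\rho^d/\mu$. Hence
\[
\|\by_j\|_{L^1(\Sigma)}^2\le|\sigma_j|\frac\rho\mu\,\sa(\by_j)\lesssim\sW_j(1)\,\sa(\by_j),
\]
and \eqref{eq:patch} follows again.

\item \emph{The remaining steps when $h>\ell$.} Now $\rho=h$ and $\ell<\rho_0$. If $\mu c_*>2$, then $\rho/\mu+K/\rho\le2hc_*$, and \eqref{eq:P} follows from the inverse estimate $h\|q\|_\Sigma^2\lesssim\|q\|^2$.

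Let $\mu c_*\le2$, so that $K/h\le3h/\mu$. Every finite element field that vanishes at all nodes outside $\overline\Sigma$ satisfies
\begin{equation}\label{eq:nodal}
\sa(\by)\simeq\frac\mu h\|\by\|_\Sigma^2+\beta\|\Tt\by\|_\Sigma^2 .
\end{equation}
If $\beta h<\mu$, take such a field with values $q(x)\be(x)$ at the nodes of $\overline\Sigma$. It lies in $\bV_-$ by \eqref{eq:rim}, and $\sa(\by)\lesssim(\mu/h)\|q\|_\Sigma^2$. Freezing $\be$ on each facet gives $\pair q{\by\cdot\nn}\ge(2\delta-O(h))\|q\|_\Sigma^2$. For small $\rho_0$, \eqref{eq:dual} yields $(h/\mu)\|q\|_\Sigma^2\lesssim\sW(q)$, and so \eqref{eq:P} holds.

If $\beta h\ge\mu$, let $\by$ equal $\bz$ at the nodes in $\Sigma$ and vanish at all other nodes, including those on $\partial\Sigma$. Then $\by\in\bV_-$, and \eqref{eq:rim} gives $\pair q{\bz\cdot\nn}=\pair q{\by\cdot\nn}$. Setting nodal values to zero is $L^2$-stable on each facet and commutes with $\Tt$. So \eqref{eq:nodal} and \eqref{eq:J} give $\sa(\by)\lesssim\|\vec\bv\|_A^2+\sM(\bz\cdot\nn)$. Now \eqref{eq:goal} follows from \eqref{eq:dual} and \eqref{eq:known}.\qedhere
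\end{enumerate}
\end{proof}

The sizes of the flat faces of $\Sigma$ enter only in step 4, for patches that meet $\Gamma$. For a closed interface, the constants depend on the polyhedra only through the Lipschitz charts and the constants in the trace, extension, Poincar\'e, Korn and Stokes inf-sup inequalities. They are therefore uniform over polyhedral approximations of a curved surface for which these quantities are uniform.

\subsection{An explicit discrete preconditioner}
If $h>\ell$, each patch problem has bounded size. If $h\le\ell$, the proof of Corollary~\ref{cor:weights} applies without change and reduces each patch term to bounded rank. In the regime typical of tissue, no patch problem has to be solved. For a node $x\in\overline\Sigma$ define
\[
D_x=\sum_{F\ni x}|F|\Big(\frac\mu h\mathbf I+\beta(\mathbf I-\nn_F\otimes\nn_F)\Big),\qquad\boldsymbol m_x(g)=\int_\Sigma g\,\xi_x\nn,
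\]
where the sum runs over the interface facets that contain $x$.

\begin{corollary}\label{cor:nodal}
Suppose that each subdomain is anchored or enclosed, and that each node of $\partial\Sigma$ is clamped on both sides or on neither. Let $\ell<h\le\rho_0$, $\mu c_*\le2$ and $\beta h\ge\mu$. Then Theorem~\ref{th:disc} holds with
\[
\|\vec\bv\|_V^2=\|\vec\bv\|_A^2+\frac\mu h\|\jump{\vec\bv}\|_\Sigma^2,\qquad
\sW(g)=\sum_x\boldsymbol m_x(g)\cdot D_x^{-1}\boldsymbol m_x(g),
\]
where $x$ runs over the unclamped nodes of $\overline\Sigma$.
\end{corollary}
\begin{proof}
By \eqref{eq:nodal} and equivalence of norms on each facet, the least value of $\sa(\by)$ for a given trace on $\Sigma$ is $\simeq\sum_x\by(x)\cdot D_x\by(x)$. With \eqref{eq:dual}, this shows that the two forms $\sW$ are equivalent.

By \eqref{eq:J}, the new velocity norm is bounded by a multiple of the old one. For the converse, the nodal extension of $\jump{\vec\bv}$ lies in $\bV_-$. So \eqref{eq:dual} and \eqref{eq:nodal} bound the first term of $b_\Sigma$ by the new norm times $\|\vec q\|_Q$. For the second term we use $|\pair1{\bv_+\cdot\nn}|\lesssim\|\beps(\bv_+)\|$. This follows from Korn's inequality if $\Omega_+$ is anchored, and from the divergence theorem if it is enclosed. Thus $\|\cdot\|_*$ is bounded by a multiple of the new norm, and the discrete form of Lemma~\ref{lem:key} completes the proof.
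\end{proof}

The parameter conditions hold whenever $\alpha\le1$, $\mu C_0\le1$ and $2\sqrt\kappa\max\{1,1/\gamma\}\le h\le\rho_0$. The boundary hypotheses cover the clamped, traction and closed-interface configurations of \cite{Boon}. Both blocks of the preconditioner are then sparse, apart from the terms with mean values. Our bounds concern these two blocks and any spectrally equivalent replacements. We do not analyze the cost of solving with them.

\end{document}
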